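# Pinsker's theorem under local differential privacy: the exact minimax risk, and sharp adaptation in two rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchi, Jordan and Wainwright determined, up to constant factors, the minimax risk of estimating a Sobolev density under local differential privacy. We determine it up to a factor $1+o(1)$, uniformly over all privacy levels and among all fully interactive protocols. A non-interactive mechanism attains the optimum. For bounded privacy levels, a two-round protocol attains the same exact constant without knowing the smoothness or the radius. This removes a logarithmic factor that is unavoidable in one round. We also give the exact multinomial constant for growing alphabets under full interaction.

## 1. Problem and results

### 1.1 Setting

Users $1,\dots,n$ hold i.i.d. observations $X_i$ with density $f$ on the circle $G=\mathbb R/\mathbb Z$. Put $e_k(x)=e^{2\pi ikx}$ and $\widehat f(k)=\int f\bar e_k$. For $\beta,L>0$, let
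$$\mathcal F(\beta,L)=\Big\{f\ge0:\ \int f=1,\ \sum_{k\ne0}|k|^{2\beta}|\widehat f(k)|^2\le L^2\Big\}.$$

Theorem 1 also covers two other groups $G$:

- The torus of any dimension, with $|k|$ the Euclidean norm.
- The dyadic group $\{0,1\}^{\mathbb N}\simeq[0,1]$, whose characters $e_k$ are the Walsh functions in Paley order. Taking $|k|=k$ gives the *Walsh ellipsoid*. Taking $|k|=2^{\lfloor\log_2k\rfloor}$ gives the *Haar wavelet ellipsoid*.

In every case $|\cdot|$ is even and subadditive, $|0|=0$, $|k|\ge1$ for $k\neq0$, and $\#\{k:|k|\le K\}$ grows polynomially.

A *protocol* is a finite sequence of public messages with values in standard Borel spaces. Each speaker is chosen from the history. Her message depends on the history, her own observation and her private coins. Users may speak repeatedly, and public coins are part of the transcript $Z$. The protocol is *$\alpha$-private* if $P(Z\in A\mid x)\le e^\alpha P(Z\in A\mid x')$ whenever $x,x'\in G^n$ differ in one coordinate. This includes non-interactive and sequentially interactive protocols. Define
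$$\mathfrak M=\inf_{\alpha\text{-private protocols}}\ \inf_{\tilde f}\ \sup_{f\in\mathcal F(\beta,L)}E_f\|\tilde f(Z)-f\|_2^2 .$$

Throughout,
$$\rho=\tanh(\alpha/2),\qquad \sigma=\sinh^2(\alpha/2)=\frac{\rho^2}{1-\rho^2},\qquad N=n\sigma .$$
The *bounded regime* means $N\to\infty$ with $\alpha=\alpha_n\in(0,\bar\alpha]$ for a fixed $\bar\alpha$. In that regime $N\asymp n\alpha^2$. Constants $C,c$ may depend on $G,\beta,L$, and in Sections 4–5 on $\bar\alpha$. We write $a\sim b$ for $a/b\to1$.

### 1.2 Best previous results

**Known smoothness.** Duchi, Jordan and Wainwright [1, Theorem 2 and Proposition 3] proved $\mathfrak M\asymp(n\alpha^2)^{-\beta/(\beta+1)}$ for small $\alpha$; see also [2]. Later work treats Besov classes [3], adversarial losses [4], and critical losses under full interaction [5]. These results determine rates, not constants.

Without privacy, the exact constant is due to Pinsker and to Efromovich and Pinsker [6]. With privacy, exact constants are known in parametric models: Ye and Barg [7] treat the multinomial, and Steinberger [8] treats regular models. I know of no exact constant for locally private density estimation.

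**Unknown smoothness.** The adaptive procedures of [3, 4] lose logarithmic factors. Cai, Chakraborty and Vuursteen [9] obtained the best known adaptive rate, $(n\alpha^2/\log n)^{-\beta/(\beta+1)}$, and proved it optimal for non-interactive protocols. They also state that the cost of adaptation persists for sequential protocols, explicitly so for pointwise risk. Theorem 3 shows that for integrated risk it disappears with two rounds.

### 1.3 New results

Let $\mathcal V$ be the set of probability densities $v$ on $G$ with $a\le v\le e^\alpha a$ for some $a>0$. The *spectrum* of a probability measure $\pi$ on $\mathcal V$ is
$$s_k=\int|\widehat v(k)|^2\,\pi(dv),\qquad k\ne0 .$$
Let $\mathcal S$ be the set of all spectra. A *filter* is a finitely supported sequence $h=(h_k)_{k\ne0}\ge0$. Write $|h|_1=\sum h_k$. With the convention $0/0=0$, define
$$V(h)=\min_{s\in\mathcal S}\sum_{k\neq0}\frac{h_k^2}{s_k},\qquad h^K_k=\Big(1-\frac{|k|^\beta}{K^\beta}\Big)_+,\qquad R=\inf_{K>0}\Big\{\frac{L^2}{K^{2\beta}}+\frac{V(h^K)}n\Big\}.$$
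Each $V(h)$ is the value of a finite-dimensional convex minimization.

**Theorem 1 (exact risk at every privacy level).** For all $n$ and $\alpha$, non-interactive protocols give $\mathfrak M\le R$. Moreover, $\mathfrak M/R\to1$ as $n\rho^2\to\infty$, uniformly in $\alpha\in(0,\infty)$.

**Theorem 2 (the constant).**

(a) On the circle, the limit
$$\gamma(\alpha,\beta)=\lim_{K\to\infty}\sigma V(h^K)/|h^K|_1^2$$
exists. The error is $O(K^{-\min(\beta/2,\,1/4)})$, uniformly in $\alpha\le\bar\alpha$. In the bounded regime,
$$\boxed{\ \mathfrak M\sim(\beta+1)\,L^{\frac2{\beta+1}}\left(\frac{4\beta\,\gamma(\alpha,\beta)}{(\beta+1)^2\,n\sinh^2(\alpha/2)}\right)^{\frac\beta{\beta+1}}.\ }\tag{1}$$

(b) Let $\zeta_o(t)=\sum_{j=1,3,5,\dots}j^{-t}$. There is $\gamma_0(\beta)>1$, with $\gamma_0(1)>1.052$, such that for all $\alpha$,
$$\gamma_0(\beta)\le\gamma(\alpha,\beta)\le\min\Big\{\log4,\ \cosh^2\!\Big(\frac\alpha2\Big)\frac{\pi^2}{8\zeta_o(3)}\Big(\frac{\zeta_o(3+\beta)}{\zeta_o(3)}\Big)^{1/\beta}\Big\}.$$

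(c) For the Haar ellipsoid, in the bounded regime,
$$\mathfrak M\sim\inf_{K>0}\Big\{L^2K^{-2\beta}+\frac1N\Big(\sum_{j\ge0}2^j\big(1-(2^j/K)^\beta\big)_+\Big)^2\Big\}.$$
For the Walsh ellipsoid, if $N\to\infty$ and $\alpha\to0$, then (1) holds with $4\gamma$ replaced by $1$.

I do not have a closed form for $\gamma$, but (b) confines it to a short interval. For example, if $\beta=1$ and $\alpha\le1/4$ (the range in [1]), then $\mathfrak M\sim c_\alpha L/\sqrt N$ with $2.05\le c_\alpha\le2.15$.

In [1], the $j$-th real basis function has weight $j^\beta$. For the trigonometric ellipsoid of radius $C_0$ in that normalization, (1) holds with $L=2^{-\beta}C_0$. Indeed, that class lies in $\mathcal F(\beta,2^{-\beta}C_0)$, and our lower bound uses only high frequencies, where $j\sim2|k|$. By (b) and (c), as $\alpha\to0$ the same ellipsoid is therefore strictly harder to estimate in the trigonometric basis than in the Walsh basis.

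**Theorem 3 (sharp adaptation).** On the circle there is a two-round $\alpha$-private protocol, in which each user speaks once, and an estimator $\tilde f$ with the following property. Both depend only on $(n,\alpha)$, and in the bounded regime, for every $\beta,L>0$,
$$\sup_{f\in\mathcal F(\beta,L)}E_f\|\tilde f-f\|_2^2=(1+o(1))\,\mathfrak M .$$

The method also sharpens the multinomial result [1, Theorem 1]. Let $\mathfrak M_d$ be the minimax squared $\ell_2$ risk for a distribution on $d\ge2$ points, over all $\alpha$-private protocols.

**Theorem 4.** Put
$$\sigma_d=\max_{1\le m<d}\frac{m(d-m)(e^\alpha-1)^2}{(d+m(e^\alpha-1))^2},\qquad r=\frac{(d-1)^2}{nd\,\sigma_d},\qquad u=\frac{4\pi^2d^2}{n\sigma_d}.$$
Then $(1+u^{1/3})^{-3}\,r\le\mathfrak M_d\le r$ for all $n,d,\alpha$.

The upper bound, and its asymptotic optimality for fixed $d$ without interaction, are due to Ye and Barg [7]. Pan [10] gives finite-sample optimality among unbiased estimators. The lower bound here is finite-sample and covers all estimators and full interaction. It is asymptotically exact whenever $d^2=o(n\sigma_d)$.

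## 2. Spectra and the upper bound

The set $\mathcal V$ is bounded, closed and convex in $L^2$, hence weakly compact. Each map $v\mapsto|\widehat v(k)|^2$ is weakly continuous. So $\mathcal S$ is convex and compact in the product topology, and the minimum defining $V$ is attained. By Carathéodory's theorem, it is attained by a finitely supported $\pi$. We use three elementary facts.

**(F1)** Every $s\in\mathcal S$ satisfies $\sum_ks_k\le\sigma$ and $s_k\le\min(1,\sigma)\le2\rho^2$. Also $V(h)\ge|h|_1^2/\sigma$.

To see this, let $a\le v\le e^\alpha a$. Integrating $(e^\alpha a-v)(v-a)\ge0$ and then maximizing over $a$ gives
$$\|v-1\|_2^2\le(e^\alpha a-1)(1-a)\le\frac{(e^\alpha-1)^2}{4e^\alpha}=\sigma.\tag{2}$$
Now use Parseval, $|\widehat v(k)|\le1$, and Cauchy–Schwarz.

**(F2)** For each finite set $A$ of nonzero frequencies, some $s\in\mathcal S$ has $s_k\ge\rho^2/(4|A|)$ on $A$.

Take $v=1+\rho\operatorname{Re}e_k$ with $k$ uniform in $A$. On the circle, taking $k$ uniform in $\{1,\dots,\lfloor K\rfloor\}$ gives $s_k\ge\rho^2/(4K)$ for $0<|k|\le K$. So the indicator $\mathbf 1_K$ of these frequencies satisfies $V(\mathbf 1_K)\le8K^2/\rho^2$.

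**(F3)** $\sqrt V$ is monotone, positively homogeneous and subadditive.

For subadditivity, sum the following inequality over $k$ and optimize over $t\in(0,1)$:
$$\frac{(h_k+h_k')^2}{ts_k+(1-t)s_k'}\le\frac{h_k^2}{ts_k}+\frac{h_k'^2}{(1-t)s_k'}.$$

**The mechanism.** Given $\pi$, user $i$ draws $v_i\sim\pi$, draws noise $W_i$ with density $v_i$, and publishes
$$(v_i,\,Y_i),\qquad Y_i=X_i+W_i\in G .$$
Given $v_i$ and $X_i=x$, the density of $Y_i$ is $v_i(\cdot-x)$. Hence the mechanism is $\alpha$-private.

**Lemma 1.** For $m$ users and frequencies with $s_k>0$, put
$$T_k=\frac1{ms_k}\sum_{i=1}^m\overline{\widehat v_i(k)}\ \overline{e_k(Y_i)} .$$
Then $ET_k=\widehat f(k)$ and $E|T_k-\widehat f(k)|^2\le1/(ms_k)$. For finitely supported complex $(c_k)$,
$$E\Big|\sum c_k\big(T_k-\widehat f(k)\big)\Big|^2\le\frac{e^\alpha}m\sum\frac{|c_k|^2}{s_k}.\tag{3}$$

*Proof.* We have $E[\overline{e_k(Y_i)}\mid v_i]=\widehat f(k)\widehat v_i(k)$, which gives the mean. Each term of the sum has second moment $s_k$, which gives the variance bound. Given $v_i$, the density $f*v_i$ of $Y_i$ is at most $e^\alpha$. So (3) follows from orthonormality of the $e_k$ and independence of the users. ∎

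Choose $\pi$ attaining $V(h)$, and set $\tilde f=1+\sum h_kT_ke_k$. By Lemma 1,
$$E_f\|\tilde f-f\|_2^2\le\sum_{k\ne0}(1-h_k)^2|\widehat f(k)|^2+\frac{V(h)}m.\tag{4}$$
Since $1-h_k^K\le(|k|/K)^\beta$, taking $m=n$ proves $\mathfrak M\le R$. Projecting $\tilde f$ onto the set of densities can only reduce the loss.

## 3. The lower bound in Theorem 1

### 3.1 Information in a transcript

We use the van Trees inequality [11] in the following form. Let the likelihood be positive and polynomial in $\theta$, with bounded coefficients. Let $I_k(\theta)$ be its Fisher information for $\theta_k$. Let $\lambda$ be a compactly supported prior density with $\sqrt\lambda$ Lipschitz, and put $J_k=4\int(\partial_k\sqrt\lambda)^2$. Then for affine $\psi$ and any estimator $T$,
$$E\,(T-\psi(\theta))^2\ge\frac{(\partial_k\psi)^2}{EI_k(\theta)+J_k}.\tag{5}$$
Its use for Pinsker-type bounds follows Belitser and Levit [12]. The next lemma is the standard factorization of an interactive transcript, used for Fisher information in [13, 5].

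**Lemma 2.** Fix an $\alpha$-private protocol, and let $\mu$ be the law of $Z$ when $f=1$. There are $v_1,\dots,v_n\in\mathcal V$, depending on $Z$, such that under any $f$ the transcript has $\mu$-density $\prod_i\langle v_i,f\rangle$.

Suppose also that $f_\theta=1+\sum\theta_k\phi_k\ge1-\epsilon$, where the $\phi_k$ are real, bounded and have integral zero. Then
$$I_k(\theta)\le(1-\epsilon)^{-2}\sum_iE_\theta\langle v_i,\phi_k\rangle^2 .$$

*Proof.* Let the $X_i$ be uniform. Each message updates only the posterior of its sender's observation and private coins. So the $X_i$ are conditionally independent given $Z$. Privacy implies that the posterior of $X_i$ has a density $v_i$. By Bayes' formula, $Z$ given $X_i=x$ has $\mu$-density $v_i(x)$, so privacy forces $v_i\in\mathcal V$ almost surely. Likewise, $Z$ given $(x_1,\dots,x_n)$ has density $\prod v_i(x_i)$. This proves the first claim. It also shows that for bounded $g_i$,
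$$\int\prod_i\langle v_i,g_i\rangle\,d\mu=\prod_i\int g_i.\tag{6}$$

The score for $\theta_k$ is $\sum_i\langle v_i,\phi_k\rangle/\langle v_i,f_\theta\rangle$. Its terms $i\ne j$ are orthogonal, by (6) with $g_i=g_j=\phi_k$ and all other $g_l=f_\theta$. Finally, $\langle v_i,f_\theta\rangle\ge1-\epsilon$. ∎

### 3.2 Diffuse priors

Let $\mathcal T$ be the convex set of even, finitely supported sequences $\tau=(\tau_k)_{k\neq0}\ge0$ with $\sum|k|^{2\beta}\tau_k\le L^2$. Put
$$\Psi(\tau,s)=\sum_k\frac{\tau_k}{1+n\tau_ks_k}.$$

**Lemma 3.** For $0<\epsilon\le1/4$ there is $K_\epsilon$, independent of $(n,\alpha)$ and locally bounded in $\beta$, with the following property. Suppose $\tau\in\mathcal T$ satisfies
$$\tau_k=0\ \text{ for }|k|<K_\epsilon,\qquad |k|^{2\beta}\tau_k\le\epsilon^4L^2\ \text{ for all }k.\tag{7}$$
Then there is a prior on $\mathcal F(\beta,L)$ under which every protocol and estimator has Bayes risk at least $(1-2\epsilon)^5\Psi(\tau,s)$. Here $s\in\mathcal S$ is given by $s_k=\frac1n\sum_iE|\widehat v_i(k)|^2$, with expectation over the prior and the transcript.

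*Proof.* Use the real orthonormal system $\{\phi_k,\phi_{-k}\}=\{\sqrt2\operatorname{Re}e_k,\sqrt2\operatorname{Im}e_k\}$, or $\phi_k=e_k$ when $k=-k$. For $k$ in the support of $\tau$, let the $\theta_k$ be independent centred Gaussians with variances $(1-2\epsilon)^2\tau_k$. Let $\varphi$ be their joint density. Put
$$P=\sum\theta_k\phi_k,\qquad Q=L^{-2}\sum|k|^{2\beta}\theta_k^2,\qquad\|\theta\|_*=\max\{\sqrt Q,\ \|P\|_\infty/\epsilon\}.$$
If $\|\theta\|_*\le1$, then $f_\theta=1+P$ belongs to $\mathcal F(\beta,L)$ and $f_\theta\ge1-\epsilon$.

*Concentration.* We have $EQ\le(1-2\epsilon)^2$, and $\operatorname{Var}Q\le2\epsilon^4$ by (7). Chebyshev's inequality gives $\Pr(\sqrt Q>1-\epsilon)\le2\epsilon^2\le\epsilon$.

For $j\geq1$, let $P_j$ be the part of $P$ with $2^j\le|k|<2^{j+1}$. Each $P_j(x)$ is Gaussian with variance at most $2L^22^{-2j\beta}$. The $j$-th power of $P_j$ involves only frequencies $|k|\le j2^{j+1}$, of which there are at most $C^j$. Cauchy–Schwarz therefore gives $\|P_j\|_\infty^{2j}\le C^j\int P_j^{2j}$. Taking Gaussian moments,
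$$E\|P_j\|_\infty\le C\sqrt j\,L\,2^{-j\beta}.$$
This is summable in $j$. So for $K_\epsilon$ large, Markov's inequality gives $\Pr(\|P\|_\infty>\epsilon(1-\epsilon))\le\epsilon$. Altogether, $\Pr(\|\theta\|_*\le1-\epsilon)\ge1-2\epsilon$.

*The prior.* Put
$$\chi=\min\{1,(1-\|\theta\|_*)_+/\epsilon\},\qquad\lambda=\chi^2\varphi\Big/\int\chi^2\varphi .$$
The denominator is at least $1-2\epsilon$. Enlarge $K_\epsilon$ so that $K_\epsilon^\beta/L\ge\sqrt2/\epsilon$. Then (7) gives $|\partial_k\chi|\le|k|^\beta/(\epsilon L)\le\epsilon/\sqrt{\tau_k}$. By the triangle inequality in $L^2$,
$$J_k\le\frac1{1-2\epsilon}\Big(\frac1{1-2\epsilon}+2\epsilon\Big)^2\frac1{\tau_k}\le\frac{(1-2\epsilon)^{-5}}{\tau_k}.$$

*The risk.* Since $\langle v,\phi_k\rangle^2+\langle v,\phi_{-k}\rangle^2=2|\widehat v(k)|^2$, Lemma 2 gives
$$\tfrac12E(I_k+I_{-k})\le(1-\epsilon)^{-2}ns_k .$$
Apply (5) to each $\theta_k$, use convexity of $x\mapsto1/x$ on each pair $\pm k$, and sum. ∎

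### 3.3 Completing the proof

**Step 1: $\sup_{\tau\in\mathcal T}\Psi(\tau,s)\ge R$ for every $s\in\mathcal S$.** This is Pinsker's calculation. Suppose first that all $s_k>0$. Put
$$\tau_k=\frac{((K/|k|)^\beta-1)_+}{ns_k},$$
and choose $K$ by continuity so that $\sum|k|^{2\beta}\tau_k=L^2$. With $h=h^K$,
$$\Psi(\tau,s)=\sum\frac{h_k}{ns_k}=\sum\frac{h_k^2}{ns_k}+K^{-2\beta}\sum|k|^{2\beta}\tau_k\ge R .$$
For general $s$, mixing the spectra in (F2) gives an everywhere positive $s^0\in\mathcal S$. Apply the above to $s'=(1-t)s+ts^0$, use $\Psi(\tau,s)\ge(1-t)\Psi(\tau,s')$, and let $t\to0$.

**Step 2: one prior for all spectra.** The function $\Psi$ is concave in $\tau$. It is convex and continuous in $s$ on the compact convex set $\mathcal S$. Ky Fan's minimax theorem [14] therefore gives $\sup_\tau\min_s\Psi=\min_s\sup_\tau\Psi$. Hence some $\tau\in\mathcal T$ satisfies
$$\Psi(\tau,s)\ge(1-\epsilon)R\quad\text{for all }s\in\mathcal S .$$
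This step handles interaction: the spectrum in Lemma 3 may depend on the prior, but it always lies in $\mathcal S$.

**Step 3: making the prior diffuse.** Let $A$ be the set of $k\neq0$ with $|k|<K_\epsilon$ or $|k|^{2\beta}\tau_k>\epsilon^4L^2$. Then $|A|\le m_\epsilon$ for a number $m_\epsilon$ independent of $(n,\alpha)$. The sequence $\tau^\circ=\tau\mathbf 1_{A^c}$ satisfies (7).

Given $s\in\mathcal S$, put $s'=(1-\epsilon)s+\epsilon s^A$, with $s^A$ from (F2). Then
$$(1-\epsilon)R\le\Psi(\tau,s')\le\frac{\Psi(\tau^\circ,s)}{1-\epsilon}+\frac{4m_\epsilon^2}{\epsilon n\rho^2}.$$
Lemma 3 now gives
$$\frac{\mathfrak M}R\ge(1-2\epsilon)^7-\frac{4m_\epsilon^2}{\epsilon\,n\rho^2R}.$$
By (F1),
$$n\rho^2R\ge\inf_K\Big\{n\rho^2L^2K^{-2\beta}+\tfrac12\sum_k(h^K_k)^2\Big\}.$$
The right side depends on $(n,\alpha)$ only through $n\rho^2$, and tends to infinity with it. Letting $n\rho^2\to\infty$ and then $\epsilon\to0$ proves Theorem 1. ∎

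## 4. Proof of Theorem 2

### 4.1 Building spectra from independent pieces

**Lemma 4.** Partition $G$ into $M$ cells of equal measure. Let $q$ be a random function with values in a fixed interval $[a,e^\alpha a]$. Suppose that $Eq(x)=1$ for all $x$ and that the restrictions of $q$ to the cells are independent. Then some $s\in\mathcal S$ satisfies
$$s_k\ge(1+e^\alpha/M)^{-1}E|\widehat q(k)|^2\qquad(k\ne0).$$

*Proof.* Let $m=\int q$, so $Em=1$. Let $\pi$ be the law of $q/m$ after reweighting the probability measure by $m$. By Cauchy–Schwarz,
$$s_k=E\frac{|\widehat q(k)|^2}m\ge\frac{(E|\widehat q(k)|^2)^2}{E[m|\widehat q(k)|^2]}.$$
Write $\widehat q(k)=\sum_b\xi_b$ and $m-1=\sum_b\eta_b$, where $\xi_b$ and $\eta_b$ are the integrals of $(q-1)\bar e_k$ and $q-1$ over cell $b$. The pairs $(\xi_b,\eta_b)$ are independent and centred. Since $a\le1$, we have $\eta_b\le e^\alpha/M$. Hence
$$E[(m-1)|\widehat q(k)|^2]=\sum_bE[\eta_b|\xi_b|^2]\le\frac{e^\alpha}M E|\widehat q(k)|^2.\qquad∎$$

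Now let $G$ be the circle, and write $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$. Fix $v\in\mathcal V$, extended periodically, and $\lambda\in\mathbb R$. On the arc $[b/M,(b+1)/M)$ put $q(x)=v(\lambda x+U_b)$, with independent uniform shifts $U_b$. The shifts make distinct Fourier terms of $v$ uncorrelated. So Lemma 4 gives a spectrum with
$$s_k\ge\frac1{1+e^\alpha/M}\sum_{j\ne0}P_{kj}|\widehat v(j)|^2,\qquad P_{kj}=\frac1M\operatorname{sinc}^2\Big(\frac{k-\lambda j}M\Big).\tag{8}$$
Since $\mathcal S$ is compact and convex, we may average (8) over a random pair $(v,\lambda)$.

Parseval's identity for $e^{2\pi ixy/t}\mathbf 1_{[0,t]}(x)$ gives
$$\sum_{j\in\mathbb Z}t\operatorname{sinc}^2(y-tj)=1\qquad(0<t\le1,\ y\in\mathbb R).\tag{9}$$

### 4.2 Part (a)

Put $g(K)=\sqrt{\sigma V(h^K)}/K$. By (F2) and (F3), $g\le C$. We show that $g$ is Cauchy at infinity.

Let $T=\min(K,K')\ge4$, and set
$$\lambda=K'/K,\qquad M=\lceil K'/\sqrt T\rceil,\qquad A=K'/M,\qquad t=\lambda/M=A/K .$$
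Then $M\ge\sqrt T$, $\sqrt T/2\le A\le\sqrt T$, and $t\le T^{-1/2}$. By (9),
$$\sum_{k\in\mathbb Z}P_{kj}=1,\qquad\lambda\sum_{j\in\mathbb Z}P_{kj}=1 .$$

Let $\pi$, with spectrum $s$, attain $V(h^K)$. Define $\bar h_k=\lambda\sum_{j\ne0}P_{kj}h^K_j$ for $0<|k|\le K'$, and $\bar h_k=0$ otherwise. By Cauchy–Schwarz,
$$\bar h_k^2\le\lambda^2\Big(\sum_{j\ne0}P_{kj}s_j\Big)\Big(\sum_{j\ne0}P_{kj}\frac{(h_j^K)^2}{s_j}\Big).$$
Average (8) over $v\sim\pi$, use the resulting spectrum in $V(\bar h)$, and sum over $k$. This gives
$$V(\bar h)\le(1+e^\alpha/M)\,\lambda^2\,V(h^K).$$

Next we compare $\bar h$ with $h^{K'}$. The function $H(x)=(1-|x|^\beta)_+$ is Hölder of order $b=\min(\beta,1/2)$, and $k/M-tj=A(k/K'-j/K)$. So for $0<|k|\le K'$,
$$\begin{aligned}h^{K'}_k-\bar h_k&=\lambda P_{k0}+\lambda\sum_{j\in\mathbb Z}P_{kj}\big(H(k/K')-H(j/K)\big)\\&\le t+CA^{-b}\sum_jt\,(1+|k/M-tj|)^{-3/2}\ \le\ CT^{-b/2}.\end{aligned}$$
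Thus $h^{K'}\le\bar h+CT^{-b/2}\mathbf 1_{K'}$. By (F2) and (F3),
$$g(K')\le(1+e^\alpha T^{-1/2})^{1/2}g(K)+CT^{-b/2}.$$
Exchanging $K$ and $K'$ gives $|g(K)-g(K')|\le CT^{-b/2}$. Since $|h^K|_1=2\beta K/(\beta+1)+O(1)$, the limit $\gamma$ exists with the stated error. By (F1), $\gamma\ge1$.

In the bounded regime $R\to0$, so any near-optimal $K$ tends to infinity. With $B=4\beta^2\gamma/(\beta+1)^2$, it follows that
$$R\sim\inf_K\{L^2K^{-2\beta}+BK^2/N\}.$$
The infimum is attained at $K^{2\beta+2}=\beta L^2N/B$ and equals $(\beta+1)L^2K^{-2\beta}$. Together with Theorem 1, this is (1).

### 4.3 Part (b)

**The lower bound.** We use the classical triangle inequality for correlations of bounded functions. For $v\in\mathcal V$ with range in $[a,e^\alpha a]$, write $v=c+ru$, where $c$ is the midpoint of this interval, $r$ is its half-length, and $|u|\le1$. By (2),
$$r^2\big(1-\widehat u(0)^2\big)=(e^\alpha a-1)(1-a)\le\sigma .$$

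The inequality $xy+yz-xz\le1$ holds at the vertices of $[-1,1]^3$, and hence on the whole cube. Apply it to $u(\cdot),u(\cdot+t),u(\cdot+2t)$ and integrate:
$$\sum_{k\ne0}|\widehat u(k)|^2(2\cos2\pi kt-\cos4\pi kt)\le1-\widehat u(0)^2 .$$
Add three times the inequality $\sum_{k\ne0}|\widehat u(k)|^2\le1-\widehat u(0)^2$, divide by 4, and take $t=1/(4K)$. This shows that every $s\in\mathcal S$ satisfies
$$\sum_kw(k/K)\,s_k\le\sigma,\qquad w(x)=1+\tfrac12\cos\tfrac{\pi x}2\big(1-\cos\tfrac{\pi x}2\big)\ge0 .$$
By Cauchy–Schwarz, $\sigma V(h^K)\ge\big(\sum_kh_k^K\sqrt{w(k/K)}\big)^2$. Therefore
$$\gamma\ge\gamma_0(\beta):=\Big(\int_0^1H\sqrt w\Big/\int_0^1H\Big)^2 .$$
Since $1<w\le9/8$ on $(0,1)$, we have $\gamma_0(\beta)>1$. On that range $\sqrt w\ge1+0.48(w-1)$. For $\beta=1$ we have $\int_0^12(1-x)(w-1)\,dx=3/\pi^2-1/4$, which gives $\gamma_0(1)>1.052$.

**The bound $\log4$.** Let $q$ be constant on each of $M=2m$ equal arcs, with independent values. Each value is $(1+e^\alpha)/2$ with probability $1/(1+e^\alpha)$, and $(1+e^{-\alpha})/2$ otherwise. These values have mean $1$ and variance $\sigma$, so $E|\widehat q(k)|^2=(\sigma/M)\operatorname{sinc}^2(k/M)$. By Lemma 4, as $m\to\infty$,
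$$\sigma V(\mathbf 1_m)\le(M+e^\alpha)\sum_{0<|k|\le m}\operatorname{sinc}^{-2}(k/M)\sim M^2\cdot\frac2\pi\int_0^{\pi/2}\frac{x^2\,dx}{\sin^2x}=|\mathbf 1_m|_1^2\log4 .$$
Write $h^K=\sum_{m\le K}c_m\mathbf 1_m$ with $c_m\ge0$ and $\sum c_m\le1$. By (F3),
$$\sqrt{\sigma V(h^K)}\le\sqrt{\log4}\,|h^K|_1+o(K).$$

**The second upper bound.** Take the square wave $v=1+\rho\operatorname{sign}\cos2\pi x$. It has $|\widehat v(j)|^2=4\rho^2/(\pi j)^2$ for odd $j$. In (8), take $M=\lceil\sqrt K\rceil$ and $\lambda=K\omega$, where $\omega$ has density
$$p(\omega)=c_*\Big(\frac1{\zeta_o(3)}-\frac{|\omega|^\beta}{\zeta_o(3+\beta)}\Big)_+,\qquad\frac1{c_*}=\frac1{\zeta_o(3)}\Big(\frac{\zeta_o(3+\beta)}{\zeta_o(3)}\Big)^{1/\beta}\int_{-1}^1H .$$
The function $p$ is bounded and uniformly continuous, and $\int\operatorname{sinc}^2=1$. So, uniformly in $k$ and $j\ne0$,
$$EP_{kj}=\frac1{|j|K}\int p\Big(\frac{k-My}{jK}\Big)\operatorname{sinc}^2y\,dy=\frac{p(k/(jK))+o(1)}{|j|K}.$$
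Dropping the positive part in $p$ gives $\sum_{j=1,3,\dots}j^{-3}p(x/j)\ge c_*(1-|x|^\beta)$. Hence some spectrum satisfies
$$s_k\ge\frac{8c_*\rho^2}{\pi^2K}\big(h_k^K-o(1)\big)\quad\text{uniformly for }0<|k|\le K .$$
Mixing in the spectrum from (F2) with a suitable weight $o(1)$ replaces $h_k^K-o(1)$ by $(1-o(1))h_k^K$. Thus
$$V(h^K)\le(1+o(1))\frac{\pi^2K|h^K|_1}{8c_*\rho^2}.$$
The bound follows from $|h^K|_1\sim K\int_{-1}^1H$ and $\sigma/\rho^2=\cosh^2(\alpha/2)$.

### 4.4 Part (c)

For the Haar ellipsoid, use the two-valued $q$ above on $M=2^j$ dyadic cells. Then $E|\widehat q(k)|^2=\sigma/M$ for $1\le k<M$. Lemma 4 gives $\sqrt{\sigma V(\mathbf 1_{[1,M)})}\le M+e^\alpha$. The filter $h^K$ is a nonnegative combination of these indicators with total weight at most $1$. By (F1) and (F3),
$$\sqrt{\sigma V(h^K)}=|h^K|_1+O(1).$$

For the Walsh ellipsoid, take $v=1+\rho e_k$ with probability $h_k/|h|_1$. With (F1), this gives
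$$1\le\sigma V(h)/|h|_1^2\le\cosh^2(\alpha/2).$$
Here $|h^K|_1\sim\beta K/(\beta+1)$. Both claims now follow from Theorem 1. ∎

## 5. Proof of Theorem 3

A vanishing fraction of the users selects the filter, and the rest use the mechanism that is optimal for it. This works because energies can be estimated more accurately than functions, also under privacy [15]. Szabó and van Zanten [16] used a related idea, learning smoothness by testing, under communication constraints.

Assume $N$ is large, and put $\ell=\lceil\log N\rceil$.

**Shells and candidates.** Let $K_j=2^{j+\lceil\sqrt\ell\rceil}$ for $0\le j\le J$, where $J$ is the first index with $K_J\ge\sqrt N$. Then $J<\ell$. The frequency shells are
$$D_0=\{0<|k|\le K_0\},\qquad D_j=\{K_{j-1}<|k|\le K_j\}.$$
Let $\mathcal H$ consist of the filters $h_k=(1-(|k|/K)^b)_+$ with
$$b\in\{1/\ell,2/\ell,\dots,\ell\},\qquad K\in\{K_0(1+1/\ell)^i:i\ge0\},\quad K\le\sqrt N .$$
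Then $|\mathcal H|\le\ell^4$. Such a filter is at least $1-2^{-1/\ell}\ge1/(2\ell)$ on $|k|\le K/2$. So $|h|_1\ge K/(4\ell)$, and (F1) gives
$$V(h)/n\ge K^2/(16\ell^2N).\tag{10}$$

**Round one.** Assign to each shell $16\ell+1$ pairs of groups. All groups are disjoint and have $m=\lfloor n/\ell^3\rfloor$ users. This leaves $n'=n(1-O(1/\ell))$ users.

The groups for shell $j$ use the mechanism from (F2) with cutoff $K_j$. Each pair yields two independent vectors $T,T'$ as in Lemma 1. For $h\in\mathcal H$, form
$$U=\operatorname{Re}\sum_{k\in D_j}(1-h_k)^2T_k\overline{T'_k}.$$
This is unbiased for
$$B_j(h)=\sum_{k\in D_j}(1-h_k)^2|\widehat f(k)|^2 .$$
Let $\tilde B_j(h)$ be the median of $U$ over the pairs. Select
$$\tilde h\in\arg\min_{h\in\mathcal H}\Big\{\sum_j\tilde B_j(h)+V(h)/n'\Big\}.$$

**Round two.** The remaining users apply the mechanism attaining $V(\tilde h)$. We output the estimator of Section 2 with filter $\tilde h$. Each user sends one $\alpha$-private message, so the protocol is $\alpha$-private. By (4), the risk conditional on round one is at most $r(\tilde h)$, where
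$$r(h)=\sum_{k\ne0}(1-h_k)^2|\widehat f(k)|^2+V(h)/n' .$$

**Accuracy of round one.** Put $t_j=K_j^2/N$. By (3), the covariance operator of $(T_k)_{k\in D_j}$ has norm at most
$$\eta_j=\frac{4e^\alpha K_j}{m\rho^2}\le\frac{C\ell^3t_j}{K_j}.$$
Expand $U-B_j(h)$ into its two linear terms and its bilinear term in the errors of $T$ and $T'$. The three terms are uncorrelated, and $|D_j|\le2K_j$. Hence
$$\operatorname{Var}U\le2\eta_jB_j(h)+2K_j\eta_j^2\le\frac{C\ell^6}{K_0}\big(B_j(h)+t_j\big)^2 .$$

Since $K_0\ge2^{\sqrt\ell}$, for large $N$ Chebyshev's inequality gives $|U-B_j(h)|\le\ell^{-3}(B_j(h)+t_j)$ with probability at least $3/4$. By Hoeffding's inequality, the median violates this bound with probability at most $e^{-2\ell}\le N^{-2}$. So, outside an event of probability at most $\ell^5N^{-2}$,
$$|\tilde B_j(h)-B_j(h)|\le\ell^{-3}\big(B_j(h)+t_j\big)\quad\text{for all }j\text{ and all }h\in\mathcal H.\tag{11}$$

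**An oracle inequality.** Suppose (11) holds. Take any $h\in\mathcal H$, and let $K$ be the larger of the cutoffs of $h$ and $\tilde h$.

On a shell with $j\ge1$ and $K_{j-1}\ge K$, both filters vanish. The estimates on that shell, however noisy, cancel exactly when the two criteria are compared. The same cancellation holds in $r$, including at frequencies above $K_J$.

Every other shell has $K_j\le2K$. By (10), the sum of $t_j$ over these shells is at most $6K^2/N\le96\ell^2(r(h)+r(\tilde h))$. Since $\tilde h$ minimizes the criterion, (11) gives
$$r(\tilde h)-r(h)\le\ell^{-3}(1+192\ell^2)\big(r(h)+r(\tilde h)\big).$$

If (11) fails and $f\in\mathcal F(\beta,L)$, then (F2) still gives $r(\tilde h)\le L^2+8N/(\rho^2n')\le C$. Hence, uniformly over $\mathcal F(\beta,L)$,
$$E_f\|\tilde f-f\|_2^2\le(1+C/\ell)\min_{h\in\mathcal H}r(h)+C\ell^5N^{-2}.\tag{12}$$

**The oracle attains $R$.** By Section 4.2, some $K_*\asymp N^{1/(2\beta+2)}$ attains $(1+o(1))R$. For large $N$, the family $\mathcal H$ contains a filter $h$ with
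$$\beta\le b\le\beta+1/\ell,\qquad K_*/(1+1/\ell)\le K\le K_* .$$
This filter satisfies $1-h_k\le(|k|/K)^\beta$. It also satisfies $h\le(b/\beta)h^{K_*}$, because $1-x^p\le p(1-x)$ for $p\ge1$ and $x\in[0,1]$. Therefore $r(h)\le(1+o(1))R$ uniformly over $\mathcal F(\beta,L)$. The last term in (12) is $o(R)$, and Theorem 1 completes the proof. ∎

**Remark (two rounds are necessary).** The non-interactive logarithmic loss of [9] holds for our classes too. Here is a short derivation from Lemma 3.

Fix $L$ and $0<\beta_1<\beta_2$. Without interaction, $v_i$ depends only on the public coins and the message of user $i$. So for every prior, the spectrum in Lemma 3 is at most $e^\alpha s^0$, where $s^0$ is the spectrum under $f=1$.

As $\beta$ ranges over $[\beta_1,\beta_2]$, the number $K=(N/\log N)^{1/(2\beta+2)}$ passes through at least $c\log N$ powers of two. By (F1), one of them satisfies $\sum_{K<|k|\le2K}s^0_k\le C\sigma/\log N$. For the corresponding $\beta$, take $\tau_k=L^2(2K)^{-2\beta-1}$ on this shell. Lemma 3 with $\epsilon=1/4$ and Cauchy–Schwarz give risk at least
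$$\frac{cK^2}{N/\log N+K^{2\beta+2}}\ge c'(N/\log N)^{-\beta/(\beta+1)}.$$

## 6. Proof of Theorem 4

Take $G=\mathbb Z/d\mathbb Z$ with the uniform probability measure, and identify a distribution $p$ with the density $f=dp$. Lemmas 1 and 2 hold unchanged.

The set $\mathcal V$ is the convex hull of the normalized vertices of $[1,e^\alpha]^d$. Evaluating at these points gives $\max_{v\in\mathcal V}\|v-1\|_2^2=\sigma_d$.

**Upper bound.** A uniformly random permutation of a maximizer has $s_k=\sigma_d/(d-1)$ for all $k\ne0$. By (4) with $h\equiv1$, the squared $\ell_2$ risk for $p$ is at most $r$. This is the subset-selection bound of [7].

**Lower bound.** Let $\phi_x=\mathbf 1_{\{x\}}-1/d$ and $f_\theta=1+\sum_x\theta_x\phi_x$. For $0<\epsilon<1$, let the $\theta_x$ be independent with density $(2/\epsilon)\cos^2(\pi t/\epsilon)$ on $|t|\le\epsilon/2$. Then $f_\theta\ge1-\epsilon$ and $J_x=4\pi^2/\epsilon^2$.

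Since $\langle v,\phi_x\rangle=(v(x)-1)/d$, Lemma 2 gives $\sum_xI_x\le(1-\epsilon)^{-2}n\sigma_d/d$. Apply (5) to $p_x=f_\theta(x)/d$, whose derivative in $\theta_x$ is $(d-1)/d^2$. Summing over $x$ and using Cauchy–Schwarz,
$$\mathfrak M_d\ge\frac{(d-1)^2/d^2}{(1-\epsilon)^{-2}n\sigma_d/d+4\pi^2d/\epsilon^2}=\frac r{(1-\epsilon)^{-2}+u\epsilon^{-2}} .$$
The choice $\epsilon=u^{1/3}/(1+u^{1/3})$ makes the last denominator equal to $(1+u^{1/3})^3$. ∎
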